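\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\Tan}{\mathrm{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MM}{\widetilde{\mathcal{M}}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\area}{\mathrm{area}}

\begin{document}

\title[A short proof of the multiplicity theorem on $S^2$]{A short proof of the multiplicity theorem\\ for magnetic flows on the 2-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Abbondandolo, Asselle, Benedetti, Mazzucchelli, and Taimanov proved that a magnetic Tonelli system on the 2-sphere has infinitely many periodic orbits on almost every energy level in an intermediate range $(e_0,e_1)$. We give a short proof of this theorem, which treats exact and non-exact magnetic forms together and quotes only textbook results. The main point is that the basins around the iterates of a waist have bounded depth, whereas a basin that overflows at a highly iterated orbit must be deep.
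\end{abstract}

\maketitle

\section{Introduction}

On a Riemannian 2-sphere, one closed geodesic that is no longer than the nearby loops forces the existence of infinitely many others. This is Bangert's waist theorem \cite[Theorem~4]{Ban80}. It was carried over to magnetic systems on surfaces in the series of papers \cite{AMP15,AMMP17,AB15,AB17,AM19}, which Abbondandolo, Asselle, Benedetti, Mazzucchelli, and Taimanov completed by settling the case of the sphere \cite{AABMT17}. The purpose of this note is to give a short and self-contained proof of their theorem.

We first fix the setting. A magnetic Tonelli system $(L,\sigma)$ on $S^2$ consists of a 2-form $\sigma$ and of a smooth function $L:\Tan S^2\to\R$ that is fiberwise superlinear and has positive definite fiberwise Hessian. Its orbits are the curves that solve the Euler-Lagrange equation of $L+\theta$ for every local primitive $\theta$ of $\sigma$. The energy $E(q,v)=\partial_vL(q,v)v-L(q,v)$ is constant along them. We orient the sphere so that
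\[
s:=\int_{S^2}\sigma\geq0.
\]
The relevant range of energies starts at $e_0:=\max E(\cdot,0)$. It ends at the supremum $e_1$ of those $e\geq e_0$ for which there is a positively oriented compact surface $\Sigma\subseteq S^2$ whose oriented boundary circles $\gamma_i:\R/p_i\Z\to S^2$, parametrized with energy $e$, satisfy
\begin{equation}\label{e:e1}
\sum_i\int_0^{p_i}\big(L(\gamma_i,\dot\gamma_i)+e\big)\,\diff t+\int_\Sigma\sigma<0.
\end{equation}

The variational approach to these systems goes back to Novikov \cite{Nov82}, who introduced the multivalued action. Taimanov \cite{Tai91,Tai92} found waists at low energies by minimizing over embedded surfaces; his result was reproved in \cite{CMP04} and extended to Tonelli Lagrangians in \cite{AM19,ABM21}. Contreras \cite{Con06} showed that Struwe's monotonicity argument \cite{Str90} yields mountain pass orbits on almost every low energy level. These two ingredients led to infinitely many periodic orbits, first for exact $\sigma$ \cite{AMMP17,AM19}, and then in the following generality.

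\begin{thm}[{\cite[Theorem~1.1]{AABMT17}}]\label{t:main}
Every magnetic Tonelli system on $S^2$ has infinitely many geometrically distinct periodic orbits on $E^{-1}(e)$ for almost every $e\in(e_0,e_1)$.
\end{thm}

The proof in \cite{AABMT17} is the only one we know. It imports the existence of waists, the exact case of the theorem, and the result that high iterates are not mountain passes \cite[Theorem~2.6]{AMMP17}, which in turn rests on index iteration theory and on an analysis of degenerate critical circles. It then tracks sets of local minimizers as the energy varies, and builds essential families of critical circles for a four-parameter family of minimax problems. We keep the general plan (a waist, a mountain pass, Struwe's argument), but quote none of these results. Three observations shorten the work.

\begin{itemize}
\item Let $\gamma$ be a waist with negative action. One can go from $\gamma^m$ to the lower loop $\gamma^{m+1}$ by growing one more turn, at a cost independent of $m$. Hence the basin of $\gamma^m$ overflows while its depth is still bounded. On the other hand, a basin that overflows at the $k$-th iterate of an orbit contains the $k$-th iterate of one of two fixed lower loops, so its depth grows at least linearly in $k$. This replaces the non-mountain pass theorem.

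\item Struwe's argument can be run on a countable dense set of starting loops, so there is no need to follow the waists as the energy varies. Birkhoff shortening then gives an orbit on the boundary of the basin itself, which makes essential families unnecessary.

\item If there are finitely many orbits, the bottoms of these basins take finitely many values modulo $s$. Outside a countable set of energies, $\gamma$ can be chosen so that the actions of its iterates are all distinct modulo $s$. A single minimax then gives a contradiction.
\end{itemize}

The individual tools are classical. Growing one turn is the simplest instance of Bangert's technique of moving one loop at a time \cite{Ban80}. Lemma~\ref{l:descent} uses the discretization and the Perron-Frobenius argument familiar from twist maps \cite{Ban88,Ang88}, and its second case is a one-dimensional version of the reduction of Gromoll and Meyer \cite{GM69} that is also used in \cite{AMMP17}. That iterates of waists are waists was shown in \cite{AMP15}. Our construction of a waist minimizes Taimanov's functional and resolves crossings as in \cite{ABM21}; it is short because we do not need the waist to be embedded.

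\begin{rem}
The convention $s\geq0$ is that of \cite[Section~4]{AB17}. It is not spelled out in \cite{AABMT17}, but the theorem requires it. If $s$ were negative, the complement of a tiny disc would satisfy \eqref{e:e1} for any given $e>e_0$, so that $e_1=\infty$, and Katok-type systems \cite{Zil83} would be counterexamples. Indeed, let $\sigma$ be the round area form, $G$ a Hamiltonian generating the rotations about an axis, and $\alpha$ a small irrational number. The flow of $\sqrt{1+|p|^2}$ is $2\pi$-periodic and commutes with the rotations. Hence the Tonelli Hamiltonian $(\sqrt{1+|p|^2}+\alpha G)^2$ has only two periodic orbits, both along parallels, on each high energy level.
\end{rem}

Section~\ref{s:action} sets up the action functional and constructs the waist. Section~\ref{s:proof} contains the proof of Theorem~\ref{t:main}.

\section{The action of capped loops}\label{s:action}

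\subsection{The variational principle}
Norms $|v|$, distances $d$, lengths $\ell$, and areas refer to the round metric. Let $\lambda$ be the 1-form $\partial_vL(\cdot,0)$. Replacing $(L,\sigma)$ by $(L-\lambda,\sigma+\diff\lambda)$ changes neither the orbits, nor $E$, nor $s$, nor the left-hand side of \eqref{e:e1}. We therefore assume $\lambda=0$, so that $L(q,v)\geq L(q,0)\geq-e_0$. For $e>e_0$ we set $F_e(q,0):=0$ and
\begin{equation}\label{e:F}
F_e(q,v):=\min_{\tau>0}\ \tau\big(L(q,v/\tau)+e\big),\qquad v\neq0.
\end{equation}
The minimum is attained when $E(q,v/\tau)=e$. Evaluating at the optimal $\tau$ for the energy $e+h$, we obtain
\begin{equation}\label{e:monotone}
F_{e+h}(q,v)\geq F_e(q,v)+\kappa h|v|,\qquad\forall h\in[0,1],
\end{equation}
where $\kappa^{-1}:=\max\{|w|\mid E(q,w)\leq e+1\}$.

If $H$ is the Hamiltonian dual to $L$, then $F_e(q,\cdot)$ is the support function of the strongly convex disc $\{H(q,\cdot)\leq e\}$, which contains the origin in its interior. Thus $F_e$ is a possibly non-reversible Finsler metric. By the Maupertuis principle \cite[\S45]{Arn89}, the orbits with energy $e$ are, up to parametrization, the extremals of $\int(F_e+\theta)$, where $\theta$ is a local primitive of $\sigma$. We call these extremals \textbf{geodesics}, and parametrize them with constant non-zero speed. Our task is to find infinitely many prime closed geodesics.

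If $\theta$ vanishes at a point, then $F_e+\theta$ is a Finsler metric near that point. The local theory of Finsler geodesics (see \cite[Chapter~6]{BCS00}, or \cite[Section~2.1]{AM19}) and the compactness of $S^2$ therefore give $\rho=\rho(e)\in(0,1)$ with the following property. Any two points $q,q'$ with $d(q,q')\leq\rho$ are joined by a \textbf{segment} $[q,q']$, which is a geodesic arc in the hemisphere centered at $q$ (a constant arc if $q=q'$), and:
\begin{itemize}
\item[(S1)] If $\theta$ is a primitive of $\sigma$ on that hemisphere and $x$ is an arc from $q$ to $q'$ of diameter at most $\rho$, then $\int_x(F_e+\theta)\geq\int_{[q,q']}(F_e+\theta)$. Equality holds only if $x$ is a reparametrization of $[q,q']$.
\item[(S2)] The segment depends continuously on $(q,q')$ in the $C^1$ topology, and smoothly where $q\neq q'$. All sufficiently short geodesic arcs are segments.
\item[(S3)] Segments have no conjugate points. Thus, if $q'\neq q$ moves transversely to the left of $[q,q']$, the initial direction of $[q,q']$ turns to the left with non-zero angular velocity.
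\end{itemize}

\subsection{Capped loops and their iterates}
Let $\M:=W^{1,1}(\R/\Z;S^2)$. The image of a loop $x\in\M$ has zero area, so $\sigma$ has a primitive $\theta$ on the complement of some point that is not on $x$. The coset $\int_x\theta+s\Z$ does not depend on these choices; for smooth $x$, it consists of the integrals of $\sigma$ over the discs bounded by $x$. A \textbf{capped loop} is a loop $x$ together with a number $\Phi(x)$ in this coset, called its flux. If $\Phi(x)=\int_x\theta$, we say that $x$ is capped by $\theta$.

The capped loops form a closed subset $\MM\subset\M\times\R$. It is a covering space of $\M$, and in particular it is separable and locally path-connected. The \textbf{action}
\[
A_e:\MM\to\R,\qquad A_e(x):=\int_xF_e+\Phi(x)
\]
is continuous. The deck transformation $Z$ that adds $s$ to the flux satisfies $A_e\circ Z=A_e+s$. We add the fluxes when we concatenate two loops with the same base point. Thus $A_e(x*y)=A_e(x)+A_e(y)$, and the iterates of $x$ satisfy $A_e(x^k)=kA_e(x)$.

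We will deform capped loops in two ways. The first is to reparametrize them by absolutely continuous, weakly monotone maps of degree one. Linear interpolation of such maps gives a continuous path in $\MM$ with constant action. The second is to \textbf{straighten} an arc $x|_{[t_0,t_1]}$ of diameter at most $\rho$: we replace $x|_{[t_0,t]}$ by $[x(t_0),x(t)]$, let $t$ run from $t_0$ to $t_1$, and lift this path to $\MM$. By (S1), the action never exceeds $A_e(x)$ along the way, and it ends up strictly lower unless the arc was a reparametrized segment. In particular, the constant loops are local minimizers of $A_e$.

We also need the continuous pseudo-distance
\[
\delta(x,y):=\inf_\psi\max_t d\big(x(\psi(t)),y(t)\big)+|\Phi(x)-\Phi(y)|,
\]
where $\psi$ ranges over the orientation-preserving diffeomorphisms of $\R/\Z$. It is insensitive to reparametrizations. Recall that, under uniform convergence of loops of bounded length, integrals of 1-forms converge and $\int F_e$ is lower semicontinuous. A bound on the flux and an upper bound on the action give a bound on the length. Hence:
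\begin{itemize}
\item[(W1)] $A_e$ attains its infimum on every non-empty sphere $\{y\mid\delta(x,y)=\eta\}$. This follows from the Arzel\`a-Ascoli theorem, applied to a minimizing sequence parametrized with constant speed.
\item[(W2)] If $x$ is capped by $\theta$, so is every $y\in\{A_e\leq A_e(x)\}$ that is sufficiently $\delta$-close to $x$. Indeed, $\Phi(y)-\int_y\theta$ lies in $s\Z$ and tends to zero with $\delta(x,y)$.
\end{itemize}
A \textbf{waist} is a non-constant capped loop that is a local minimizer of $A_e$ with respect to $\delta$. Straightening short arcs shows that a waist is a closed geodesic up to reparametrization.

\subsection{Waists below the critical energy}
By a region we mean a positively oriented compact surface $\Sigma\subseteq S^2$ with piecewise smooth, possibly empty, boundary. We set
\[
\TT_e(\Sigma):=\int_{\partial\Sigma}F_e+\int_\Sigma\sigma,\qquad\mu(e):=\inf_\Sigma\TT_e(\Sigma)>-\infty.
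\]
The function $\mu$ is non-decreasing. By \eqref{e:e1} and \eqref{e:F}, it is negative on $(e_0,e_1)$.

\begin{lem}\label{l:waist}
For all but countably many $e\in(e_0,e_1)$, there is a waist $\gamma$ with $A_e(\gamma)<0$ and $A_e(\gamma)\notin s\Q$.
\end{lem}

\begin{proof}
Fix $e\in(e_0,e_1)$. The isoperimetric inequality $\ell(\partial\Sigma)^2\geq\area(\Sigma)(4\pi-\area(\Sigma))$ provides $\epsilon\in(0,2\pi)$ such that all regions of area at most $\epsilon$ satisfy
\begin{equation}\label{e:small}
\int_{\partial\Sigma}F_e+\int_\Sigma\sigma\geq0,\qquad\int_{-\partial\Sigma}F_e-\int_\Sigma\sigma\geq0.
\end{equation}
Let $\Sigma_j$ be a minimizing sequence with $\TT_e(\Sigma_j)<0$. Suppose that a boundary circle of $\Sigma_j$ bounds a closed disc $B$ of area at most $\epsilon$. One of $\Sigma_j\setminus B$ and $\Sigma_j\cup B$ is a region with fewer boundary circles, and by \eqref{e:small} passing to it does not increase $\TT_e$. We can thus assume that the diameters of all boundary circles are bounded below by a positive constant. There is at least one such circle, since $\TT_e(\varnothing)=0$ and $\TT_e(S^2)=s\geq0$. By \eqref{e:monotone}, it follows that $\mu(e')<\mu(e)$ for all $e'\in(e_0,e)$. So $\mu$ is injective on $(e_0,e_1)$, and after discarding countably many energies we may assume that $\mu(e)\notin s\Q$.

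The lengths $\ell(\partial\Sigma_j)$ are bounded. Along a subsequence, $\partial\Sigma_j$ has a fixed number $n$ of components, and their constant speed parametrizations converge uniformly to non-constant Lipschitz loops $\gamma_1,\dots,\gamma_n$. Choose $\eta>0$ so small that the closed $\eta$-neighborhood $U$ of these loops has area at most $\epsilon$. Let $\theta$ be a primitive of $\sigma$ on the complement of a point $q_*\notin U$. Along a further subsequence, the characteristic function of $\Sigma_j$ takes a fixed value $\chi\in\{0,1\}$ at $q_*$. For an $n$-tuple $\zeta$ of loops in $U$, we set
\[
J(\zeta):=\sum_{i=1}^n\int_{\zeta_i}(F_e+\theta)+\chi s.
\]
By Stokes' theorem $J(\partial\Sigma_j)=\TT_e(\Sigma_j)$ for large $j$, and therefore $J(\gamma_1,\dots,\gamma_n)\leq\mu(e)$.

We claim that $J(\zeta)\geq\mu(e)$ whenever each $\zeta_i$ is at uniform distance less than $\eta$ from $\gamma_i$. By density, we may assume that $\zeta$ is a smooth immersed multicurve whose only multiple points are transverse double points. Let $u$ be $\chi$ plus the winding number of $\zeta$ in the plane $S^2\setminus\{q_*\}$, so that $J(\zeta)=\int_\zeta F_e+\int_{S^2}u\,\sigma$. For $k\in\Z$, let $\Pi_k$ and $\Pi_k'$ be the closures of $\{u\geq k\}$ and of $\{u<k\}$. They are regions, and each arc of $\zeta$ between double points belongs to the oriented boundary $\partial\Pi_k=-\partial\Pi'_k$ for exactly one $k$. Hence
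\[
J(\zeta)=\TT_e(\Pi_1)+\sum_{k\geq2}\TT_e(\Pi_k)+\sum_{k\leq0}\bigg(\int_{-\partial\Pi'_k}F_e-\int_{\Pi'_k}\sigma\bigg).
\]
For large $j$, the multicurves $\zeta$ and $\partial\Sigma_j$ are homotopic within $U$, so $u$ agrees outside $U$ with the characteristic function of $\Sigma_j$. All the regions in the two sums are therefore contained in $U$, and the claim follows from \eqref{e:small}.

Thus $J(\gamma_1,\dots,\gamma_n)=\mu(e)$, and each $\gamma_i$ minimizes $\int(F_e+\theta)$ among uniformly close loops. We cap the $\gamma_i$ by $\theta$. They are waists by (W2), and their actions add up to $\mu(e)-\chi s$. If $s=0$, one of them has negative action. If $s>0$, one of them has action outside $s\Q$, and a power of $Z$ makes this action negative.
\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

\subsection{Minimax values}
For $e>e_0$, $x\in\MM$, and $a\in\R$, we set
\[
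c_e(x,a):=\inf_\Theta\,\max A_e\circ\Theta\ \in\R\cup\{\infty\},
\]
where $\Theta$ ranges over the continuous paths in $\MM$ from $x$ to $\{A_e<a\}$. When $e$ increases, the action increases and the target shrinks. So $e\mapsto c_e(x,a)$ is non-decreasing. The only deformation that we need is one step of Birkhoff's shortening process \cite{Bir17}.

\begin{lem}\label{l:Birkhoff}
For all $e>e_0$ and $R>0$ there is a continuous map $D:\{x\in\MM\mid\ell(x)\leq R\}\to\MM$, whose image projects into a compact subset of $\M$, such that
\begin{itemize}
\item[(i)] $x$ is joined to $Dx$ by a path in $\{A_e\leq A_e(x)\}$,
\item[(ii)] if $A_e(Dx)=A_e(x)$, then $Dx$ is a closed geodesic or a constant loop.
\end{itemize}
\end{lem}

\begin{proof}
Choose $N\geq\max\{3,R/\rho\}$ so large that the segments with endpoints at distance at most $R/N$ have length at most $\rho$. Starting at $x(0)$, divide $x$ into $N$ arcs of equal length and straighten them. In the resulting polygon, straighten the arcs between the midpoints of consecutive edges. Let $Dx$ be this second polygon, with its edges parametrized on equal intervals. The division points, and the integrals of 1-forms between them, depend continuously on $x$. So $D$ is continuous by (S2). The $N$-gons whose consecutive vertices are at distance at most $\rho$ form a compact set, and (i) holds by construction. If $A_e(Dx)=A_e(x)$, both steps are reparametrizations. The edges of the first polygon then have equal lengths and meet without corners, which proves (ii).
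\end{proof}

\begin{lem}\label{l:pass}
There is a subset $I\subset(e_0,\infty)$ of full measure with the following property. Let $e\in I$, $x\in\MM$, and $a\in\Q$ be such that $c:=c_e(x,a)$ satisfies $A_e(x)<c<\infty$. Let $\Lambda$ be the connected component of $x$ in $\{A_e<c\}$. Then $A_e\geq a$ on $\Lambda$, and $\partial\Lambda$ contains a closed geodesic with action $c$.
\end{lem}

\begin{proof}
Let $\mathcal X\subset\MM$ be a countable dense set. We define $I$ as the set of energies at which each function $e\mapsto c_e(x,a)$, with $x\in\mathcal X$ and $a\in\Q$, is either infinite or differentiable. These functions are monotone and countably many, so $I$ has full measure.

Let $e,x,a$ be as in the statement. The set $\Lambda$ is open and path-connected, and $A_e=c$ on $\partial\Lambda$. By the definition of $c$, we have $A_e\geq a$ on $\Lambda$, and $c_e(\cdot,a)$ is constant on $\Lambda$. We may therefore assume that $x\in\mathcal X$.

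By differentiability there is $K>0$ such that, for every small $h>0$, some path from $x$ to $\{A_{e+h}<a\}$ stays in $\{A_{e+h}\leq c+Kh\}$. Both its endpoints lie in $\{A_e<c-h\}$, the first inside $\Lambda$ and the second outside. Let $\Theta_h$ be the portion of this path between its last visit to the closed set $\Lambda\cap\{A_e\leq c-h\}$ and its next visit to the closed set $\{A_e\leq c-h\}\setminus\Lambda$. Along $\Theta_h$ we have $A_e\geq c-h$, and thus, by \eqref{e:monotone},
\[
\kappa h\,\ell\leq A_{e+h}-A_e\leq(K+1)h.
\]
So the loops of $\Theta_h$ have length at most $R:=(K+1)/\kappa$, independently of $h$.

Let $D$ be the map of Lemma~\ref{l:Birkhoff} for this $R$, and let $D'$ be the one for an upper bound of $\ell$ on the image of $D$. By (i), the path $D'\circ D\circ\Theta_h$ starts inside $\Lambda$ and ends outside. Hence some point $z_h$ of $D\circ\Theta_h$ satisfies $D'z_h\in\partial\Lambda$, and
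\[
c=A_e(D'z_h)\leq A_e(z_h)\leq c+Kh.
\]
The $z_h$ project into a compact subset of $\M$ and have bounded flux, so they accumulate at some $z\in\MM$ as $h\to0$. Then $D'z\in\partial\Lambda$ and $A_e(D'z)=A_e(z)=c$. The loop $D'z$ is not constant, because constant loops are local minimizers. By (ii), it is a closed geodesic.
\end{proof}

\subsection{Descending from an iterated orbit}
In this subsection and the next, we fix $e>e_0$, write $A=A_e$, and assume that
\begin{itemize}
\item[(F)] there are only finitely many prime closed geodesics, up to time shifts.
\end{itemize}

\begin{lem}\label{l:descent}
For every capped closed geodesic $\beta$ there is a set $Y(\beta)\subset\{A<A(\beta)\}$ with at most two elements, which is empty if $\beta$ is a waist, and has the following property. For each $k\in\N$, every $x\in\{A<A(\beta^k)\}$ that is sufficiently $\delta$-close to $\beta^k$ can be joined within $\{A<A(\beta^k)\}$ to $y^k$, for some $y\in Y(\beta)$. In particular, the iterates of a waist are waists.
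\end{lem}

Here the required closeness depends on $k$, but the set $Y(\beta)$ does not.

\begin{proof}
After applying a power of $Z$, we may assume that $\beta$ is capped by a primitive $\theta$. Fix a large integer $n$. For $i\in\Z/n\Z$, let $\xi_i$ be a short smooth arc with $\xi_i(0)=\beta(i/n)$ that crosses $\beta$ transversely from right to left at that time. For $v\in\R^{kn}$ near the origin, indexed cyclically, let $P(v)$ be the polygon with edges $[\xi_i(v_i),\xi_{i+1}(v_{i+1})]$, capped by $\theta$. We have $P(0)=\beta^k$ and
\[
W_k(v):=A(P(v))-A(\beta^k)=\sum_{i\in\Z/kn\Z}h_i(v_i,v_{i+1}),
\]
where $h_i=h_{i+n}$ is, up to a constant, the integral of $F_e+\theta$ over the $i$-th edge. These functions are smooth. If $u^k\in\R^{kn}$ denotes the $k$-fold repetition of $u\in\R^n$, then
\begin{equation}\label{e:repeat}
P(u^k)=P(u)^k,\qquad W_k(u^k)=kW_1(u),\qquad\nabla W_k(u^k)=(\nabla W_1(u))^k.
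\end{equation}

Let $x$ be as in the statement. By (W2), it is capped by $\theta$. After a reparametrization it is uniformly close to $\beta^k$, so it meets $\xi_i$ at some time close to $i/(kn)$ for each $i\in\Z/kn\Z$. Straightening the arcs between these times joins $x$, within $\{A\leq A(x)\}$, to a polygon $P(v)$ with $W_k(v)<0$. Moreover $v\to0$ as $\delta(x,\beta^k)\to0$. It remains to move $v$ within $\{W_k<0\}$.

For a direction $w$ at $\xi_i(v_i)$ that is close to $\dot\beta(i/n)$, consider the momentum $\pi_i(w):=\partial_v(F_e+\theta)(w)\,\xi_i'(v_i)$. The fiberwise Hessian of $F_e$ at $w$ is positive semidefinite with kernel $\R w$, and $\xi'_i$ points to the left of $w$. So $\pi_i(w)$ has positive derivative as $w$ turns to the left. If $w_i^-$ and $w_i^+$ are the incoming and outgoing directions at the $i$-th vertex, the first variation formula gives
\[
\partial_2h_{i-1}=\pi_i(w_i^-),\qquad\partial_1h_i=-\pi_i(w_i^+).
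\]
This has two consequences. First, $v$ is critical if and only if $P(v)$ has no corners, that is, if and only if it is a closed geodesic. By (F), $W_1$ has only finitely many critical values on a neighborhood of the origin. Second, $\partial_1\partial_2h_i<0$ by (S3).

The Hessian $Q_k$ of $W_k$ at the origin thus has negative entries in the positions $(i,i\pm1)$, and no other non-zero entries off the diagonal. By the Perron-Frobenius theorem, its lowest eigenvalue is simple and is the only one with a positive eigenvector. Let $\nu$ be the lowest eigenvalue of $Q_1$, with positive eigenvector $\phi$. By \eqref{e:repeat}, $Q_k\phi^k=\nu\phi^k$. So $\nu$ is the simple lowest eigenvalue of every $Q_k$.

\emph{Case 1: $\nu<0$.} In this case $\beta$ is not a waist. Choose $r>0$ such that $t\mapsto W_1(t\phi)$ has negative second derivative on $[-r,r]$. Then $W_1(\pm r\phi)<0$, and we set $Y(\beta):=\{P(r\phi),P(-r\phi)\}$. For small $v$, the function $t\mapsto W_k(v+t\phi^k)$ is concave on $[-r,r]$. It is therefore at most $W_k(v)<0$ on one of the two halves of this interval, which takes us from $v$ to $v\pm r\phi^k$. Since $v$ is small, $W_k$ is also negative on the line segment from there to $\pm r\phi^k$.

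\emph{Case 2: $\nu\geq0$.} Now each $Q_k$ is positive definite on $(\phi^k)^\perp$. The implicit function theorem gives a smooth curve $u(t)\in t\phi+\phi^\perp$, for $|t|\leq r$, with $u(0)=0$ and $\nabla W_1(u(t))\in\R\phi$. Set $f(t):=W_1(u(t))$. Since $f'(t)=\langle\nabla W_1(u(t)),\phi\rangle$, the critical values of $f$ are critical values of $W_1$. We shrink $r$ so that none of them is negative and, if $\beta$ is a waist, so that $f\geq0$. Let $Y(\beta)$ consist of those $P(u(\pm r))$ for which $f(\pm r)<0$.

Our small $v$ lies in a hyperplane $t\phi^k+(\phi^k)^\perp$ with $t$ small. The restriction of $W_k$ to this hyperplane is convex near the origin, and by \eqref{e:repeat} it is critical at $u(t)^k$. So $W_k$ does not increase along the line segment from $v$ to $u(t)^k$, and in particular $f(t)<0$. Suppose that $t>0$; the case $t<0$ is symmetric. Then $f<0$ on $[t,r]$, for otherwise $f$ would have a negative local minimum in $(0,r)$. We can thus continue along the curve $u(\cdot)^k$ up to $u(r)^k$.
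\end{proof}

\subsection{The height of the passes}

\begin{lem}\label{l:height}
Let $\gamma$ be a waist with action $\alpha:=A(\gamma)<0$. There is $C>0$ such that, for all $m\in\N$ and $a\in((m+1)\alpha,m\alpha)$,
\[
m\alpha<c_e(\gamma^m,a)\leq m\alpha+C.
\]
\end{lem}

\begin{proof}
We may assume that $\gamma$ is a closed geodesic. Its flux is the integral of $\sigma$ over a smooth disc bounded by $\gamma$. Sweeping out this disc, we get a path of capped loops $z_t$, all based at $\gamma(0)$, from the constant loop with zero flux to $\gamma$. Up to reparametrizations, $\gamma^m*z_t$ joins $\gamma^m$ to $\gamma^{m+1}\in\{A<a\}$. The upper bound therefore holds for any $C\geq\max_tA(z_t)$.

By Lemma~\ref{l:descent}, we have $A\geq m\alpha$ on some $\delta$-ball around $\gamma^m$. By (F), there are countably many capped closed geodesics up to reparametrization. So we can find a sphere $S=\{\delta(\gamma^m,\cdot)=\eta\}$, with $\eta>0$ smaller than the radius of the ball, that contains neither closed geodesics nor constant loops. A point of $S$ with action $m\alpha$ would be a waist, which is impossible. Hence $\inf_SA>m\alpha$ by (W1). Every path from $\gamma^m$ to $\{A<a\}$ crosses $S$, and the lower bound follows.
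\end{proof}

\subsection{The multiplicity result}
Together with Lemma~\ref{l:waist}, the next statement proves Theorem~\ref{t:main}.

\begin{thm}
Let $e$ belong to the full measure set $I$ of Lemma~\ref{l:pass}. If there is a waist $\gamma$ whose action $\alpha:=A_e(\gamma)$ is negative and does not belong to $s\Q$, then there are infinitely many geometrically distinct periodic orbits with energy $e$.
\end{thm}

\begin{proof}
Assume that (F) holds, and write $A=A_e$. Let $\beta_1,\dots,\beta_n$ be the prime closed geodesics, capped arbitrarily, and let $C$ be given by Lemma~\ref{l:height}. For $y\in Y(\beta_i)$ and $k\in\N$, we denote by $\Lambda(i,y,k)$ the connected component of $y^k$ in $\{A<A(\beta_i^k)\}$. Since $A(y)<A(\beta_i)$, only finitely many triples $(i,y,k)$ satisfy
\begin{equation}\label{e:shallow}
k\big(A(\beta_i)-A(y)\big)\leq C+|\alpha|.
\end{equation}
Let $\mathcal B\subset\R$ be the finite set of the values $\inf_{\Lambda(i,y,k)}A$, for these triples, that are not $-\infty$.

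The numbers $m\alpha$, $m\in\N$, are pairwise distinct modulo $s\Z$. So one of them lies outside the closed set $\mathcal B+s\Z$. For this $m$, we choose a rational number $a\in((m+1)\alpha,m\alpha)$ such that
\begin{equation}\label{e:gap}
[a,m\alpha]\cap(\mathcal B+s\Z)=\varnothing.
\end{equation}
Set $c:=c_e(\gamma^m,a)$. By Lemma~\ref{l:height}, $m\alpha<c\leq m\alpha+C$. Lemma~\ref{l:pass} therefore applies to the connected component $\Lambda$ of $\gamma^m$ in $\{A<c\}$. It shows that $\inf_\Lambda A\in[a,m\alpha]$, and that $\partial\Lambda$ contains a closed geodesic with action $c$. Up to reparametrization, this geodesic is $Z^l(\beta_i^k)$ for some $i,k,l$.

By Lemma~\ref{l:descent}, $\Lambda$ contains $Z^l(y^k)$ for some $y\in Y(\beta_i)$, and hence $\Lambda=Z^l(\Lambda(i,y,k))$. Moreover,
\[
k\big(A(\beta_i)-A(y)\big)=c-A(Z^l(y^k))\leq c-a\leq C+|\alpha|,
\]
so the triple $(i,y,k)$ satisfies \eqref{e:shallow}. We conclude that $\inf_\Lambda A\in\mathcal B+ls$, which contradicts \eqref{e:gap}.
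\end{proof}

\end{document}
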